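\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}

\begin{center}
{\large\bf THE EINSTEIN-BOLTZMANN RELATION FOR CONVECTIVE STEADY STATES OF A COMPRESSIBLE FLUID}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
At equilibrium the second variation of the entropy, $\delta^2S$, with velocity variations included, gives the distribution of hydrodynamic fluctuations and is a Liapunov function. We determine what becomes of these properties in an arbitrary smooth steady state of a viscous, heat-conducting, compressible fluid in a container. A generalised Einstein-Boltzmann relation holds if and only if the state is linearly stable. Its exponent is bounded above and below by multiples of $\delta^2S$ and is a strict Liapunov function. We calculate the short-wavelength fluctuations exactly. Those of the velocity and temperature keep their Einstein values, but those of the density are given by an integral along the past streamline. Except for one special class of fluids, the usual relation is either exact, which happens only for an isothermal rigid motion, or gives a distribution that is mutually singular with the true one. Finally we find necessary and sufficient conditions for $\delta^2S$ to be a Liapunov function. They can fail arbitrarily close to equilibrium.
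\end{abstract}

\section{\large INTRODUCTION}

A fluid that carries a steady flux of heat or momentum fluctuates differently from a fluid in equilibrium. A temperature gradient enhances the light scattered at small angles, and a shear flow produces long-range velocity correlations \cite{ortiz}. Such effects are calculated by adding random fluxes to the hydrodynamic equations, and it is natural to ask how much of the thermodynamic theory of fluctuations survives in their presence.

That theory rests on the Einstein-Boltzmann relation $P_S\sim\exp\{\delta^2S/2k_B\}$ for the stationary distribution. McKane, V\'azquez and Olivares-Robles \cite{mvo}, following Oono \cite{oono}, explained that $\delta^2S$ contains velocity variations, so that the separate function $Z$ of Glansdorff and Prigogine \cite{gp} is not needed. They deduced the fluctuation-dissipation theorem and showed that $\delta^2S$ is a Liapunov function (see also \cite{fox}). In their calculation the velocity fluctuates, but the reference state is uniform and at rest.

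For other reference states, correlations have been calculated in simple geometries, usually with approximations \cite{ortiz,schmitz,lutsko}; Ref.~\cite{nakano} is a recent quantitative study of uniform shear. The usual picture is that the covariance is a local-equilibrium term, given by Einstein's formula, plus a long-range correction \cite{spohn}. In Sewell's treatment of general steady states this local property is a hypothesis \cite{sewell}. On the other hand, Furukawa and Tanaka \cite{ft} found that uniform shear can amplify density fluctuations if the viscosity depends on the density. As for stability, balance equations for $\delta^2S$ and related functionals have often been derived and used to obtain sufficient conditions \cite{gp,chu,prusa,unified}. It is also known that, for finitely many variables, the inverse covariance gives a Liapunov function \cite{keizer}; Ref.~\cite{maes} discusses the related approach through large deviations.

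The aim of this paper is to settle these questions within the linear theory for all smooth steady states, with walls, a general equation of state and state-dependent transport coefficients. No restriction is placed on the distance from equilibrium. We obtain the relation that replaces the Einstein-Boltzmann relation (Section 3) and its explicit short-wavelength limit (Section 4). We then determine when the usual relation holds (Section 5) and when $\delta^2S$ is a Liapunov function (Section 6). The main difficulty is that the density is neither diffused nor directly driven by noise. The nonlinear stochastic equations, for which see \cite{gess}, are not considered.

\section{\large IRREVERSIBLE THERMODYNAMICS AND STOCHASTIC PROCESSES ABOUT A STEADY STATE}

The fluid fills a smooth bounded connected region $\Omega\subset\mathbb R^3$. A layer with periodic lateral conditions can be treated in the same way. The balance equations are
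\begin{align}
&\partial_t\rho+\dv(\rho v)=0,\qquad
\rho(\partial_t+v\cdot\nabla)v=-\nabla p+\dv\tau+\rho g,\nonumber\\
&\rho c_v(\partial_t+v\cdot\nabla)T=-Tp_T\dv v+\tau:\nabla v+\dv(\lambda\nabla T).\label{nsf}
\end{align}
Here $g(x)$ is an external force, $(\nabla v)_{ij}=\partial_jv_i$, and
\[
\tau=\VV\nabla v,\qquad \VV X=\mu(X+X^{\rm T})+(\zeta-\tfrac23\mu)(\operatorname{tr}X)I .
\]
The quantities $p,c_v,\mu,\zeta,\lambda$ are smooth functions of $(\rho,T)$, and the subscripts $\rho$ and $T$ denote partial derivatives. We assume that $p_\rho,c_v,\mu,\lambda>0$, that $\zeta\ge0$, and that $p_T\neq0$ wherever $\zeta=0$. The Maxwell relation $\rho^2\partial_\rho c_v=-Tp_{TT}$ holds.

From now on $(\rho,v,T)$ is a steady solution, smooth up to the walls, with $\rho,T>0$ and with $v$ tangent to the walls. We write
\[
D=v\cdot\nabla,\quad b=\nabla\ln T,\quad \Gamma=\rho c_v,\quad w=\rho p_\rho/T,\quad \nu=\zeta+\tfrac43\mu .
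\]
Since $\dv(\rho v)=0$, we have $\int\rho\,DF=0$ for every smooth $F$. One consequence will be used twice: \emph{an isothermal steady state is a rigid motion}. Indeed, for constant $T$ the last of Eqs.~(\ref{nsf}) reads $\rho T\,Ds=\tau:\nabla v$, where $s$ is the entropy per unit mass. Integration gives $\tau:\nabla v=0$ everywhere. The traceless strain rate, $\zeta\dv v$ and $p_T\dv v$ therefore all vanish, and so does the whole strain rate.

The fluctuations are $a=(r,u,\theta)=(\delta\rho/\rho,\ \delta v,\ \delta T/T)$. The velocity and temperature of the walls are prescribed, so $u=0$ and $\theta=0$ there. For a function of state $F$ put $F'=r\rho F_\rho+\theta TF_T$. The quantities $\tau_\rho$, $\tau_T$ and $\tau'$ are defined in the same way, at fixed $\nabla v$. Linearising, and adding the random fluxes $\tilde\tau$ and $\tilde q$, gives
\begin{align}
(\partial_t+D)r&=-\rho^{-1}\dv(\rho u),\label{l1}\\
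\rho(\partial_t+D)u&=-\rho(u\cdot\nabla)v+r(\nabla p-\dv\tau)-\nabla p'+\dv(\VV\nabla u+\tau'+\tilde\tau),\label{l2}\\
\Gamma T(\partial_t+D)\theta&=-\Gamma u\cdot\nabla T-(\Gamma T)'\,v\cdot b-(Tp_T)'\dv v-Tp_T\dv u\nonumber\\
&\quad+2\tau:\nabla u+(\tau'+\tilde\tau):\nabla v+\dv\big(\lambda\nabla(T\theta)+\lambda'\nabla T-\tilde q\big).\label{l3}
\end{align}
As usual \cite{ortiz}, $\tilde\tau$ and $\tilde q$ are independent centred Gaussian white noises in space and time, with the local strengths $2k_BT\VV$ and $2k_B\lambda T^2I$. We abbreviate these equations to $\dot a+Ga=\tilde f$.

The second variation of the entropy, including the velocity term of Refs.~\cite{mvo,oono}, is
\begin{equation}
\delta^2S=-\|a\|^2,\qquad \|a\|^2=\int\Big(wr^2+\frac\rho T|u|^2+\Gamma\theta^2\Big)dx.\label{norm}
\end{equation}
Let $H$ be the Hilbert space with this norm. Scalar products $\la\cdot,\cdot\ra$ and adjoints refer to $H$, so the covariance predicted by the Einstein-Boltzmann relation is simply $k_B$ times the identity. Averages are written $\mathbb E$.

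Two quadratic forms govern the problem. Put $X=\nabla(u/T)-(\theta/T)\nabla v$ and $Y=\nabla(\theta/T)$. For a test field $\phi=(r,u,\theta)$ we have $\la\phi,\tilde f\ra=\int(\tilde q\cdot Y-\tilde\tau:X)$. This is a white noise in time of strength $2k_BQ(\phi)$, where
\begin{equation}
Q=\int\big(T\,X:\VV X+\lambda T^2|Y|^2\big)dx.\label{Q}
\end{equation}
The second form is defined by $\la a,Ga\ra=Q(a)+B(a)$. Explicitly,
\begin{align}
B=\int\Big\{&[\VV(u\otimes b)+\tau']:X+(2\lambda\theta+\lambda')\nabla T\cdot Y\nonumber\\
&+\tfrac12wr^2D\ln(T/p_\rho)+r\,u\cdot[(w-p_T)b+T^{-1}\dv\tau]\nonumber\\
&+\frac\rho T\big[u\cdot(u\cdot\nabla)v+\tfrac12|u|^2v\cdot b\big]+\theta\,u\cdot[(\Gamma+p_T)b-T^{-1}\tau b]\nonumber\\
&+\frac\theta T\big[(\Gamma T)'v\cdot b+(Tp_T)'\dv v\big]-\theta^2\big[\tfrac12\Gamma D\ln c_v+T^{-1}\tau:\nabla v\big]\Big\}dx.\label{B}
\end{align}
To obtain this, multiply Eqs.~(\ref{l1})--(\ref{l3}) by $wr$, $u/T$ and $\theta/T$ respectively, and integrate. For the advective terms use $\int mf\,Df=-\frac12\int mf^2D\ln(m/\rho)$ with $m=w,\ \rho/T,\ \Gamma$. The pressure terms containing $\dv u$ cancel in pairs, and $\nabla p=T(w\nabla\ln\rho+p_Tb)$ simplifies the rest. The viscous terms combine into $(\VV\nabla u+\tau'):X-(\theta/T)\tau:\nabla u$, in which we substitute $\nabla u=TX+u\otimes b+\theta\nabla v$. In the conduction term we substitute $\nabla(T\theta)=T^2Y+2\theta\nabla T$.

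We need some standard estimates. The letter $c$ denotes positive constants depending on the steady state. Let $V\subset H$ consist of the fields with $u,\theta\in H^1_0$, and let $V'$ be its dual. By the inequalities of Poincar\'e and Korn, applied first to $\theta/T$ and then to $u/T$, the form $Q$ is equivalent to $\|u\|_{H^1}^2+\|\theta\|_{H^1}^2$. No term of $B$ contains two derivatives of $a$, so
\begin{equation}
|B(a)|\le\tfrac12Q(a)+c\|a\|^2.\label{Bbound}
\end{equation}
Because $v$ is tangent to the walls, $r\mapsto Dr$ is skew-adjoint up to a bounded multiplication. The rest of $G$ is bounded from $V$ to $V'$. The Lax-Milgram lemma, with a Yosida approximation of the skew-adjoint part, then shows that $G+c$ and $G^*+c$ are maximal accretive. Hence the semigroup $U_t=e^{-tG}$ exists on $H$. If $\dot\phi+G^*\phi=R_1+R_2$, the energy inequality gives
\begin{equation}
\sup_{t\le t_1}\|\phi\|+\Big(\int_0^{t_1}Q(\phi)\,dt\Big)^{1/2}\le c_{t_1}\big(\|\phi(0)\|+\|R_1\|_{L^1_tH}+\|R_2\|_{L^2_tV'}\big).\label{energy}
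\end{equation}

The mass fluctuation is $\la e_0,a\ra$ with $e_0=(T/p_\rho,0,0)$, and $G^*e_0=0$. We fix the mass, and so work in $H_0=e_0^\perp$, with orthogonal projection $\Pi$. The steady state is called \emph{stable} if $\|U_ta\|\le ce^{-\alpha t}\|a\|$ on $H_0$ for some $\alpha>0$.

For a test field $\phi$ put $\phi_t=U_t^*\phi$ and $\psi_t=\Pi\phi_t$. Then $Q(\psi_t)=Q(\phi_t)$, and
\begin{equation}
\frac d{dt}\|\psi_t\|^2=-2(Q+B)(\psi_t).\label{id}
\end{equation}
The solution of the Langevin equation is the random field defined by $\la\phi,a(t)\ra=\la\phi_t,a(0)\ra+\int_0^t\la\phi_{t-t'},\tilde f(t')\ra dt'$. The last term is Gaussian, with covariance $k_BC_t$ given by
\begin{equation}
\la\phi,C_t\phi\ra=2\int_0^tQ(\phi_{t'})\,dt'.\label{Ct}
\end{equation}
It is convenient to describe $\phi_t=(r,u,\theta)$ by $\xi=p_\rho r/T$, $z=u/T$ and $y=\theta/T$. Transposing Eqs.~(\ref{l1})--(\ref{l3}) gives
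\begin{align}
\partial_t\xi&=D\xi+(p_\rho I-\tau_\rho):\nabla z-\lambda_\rho\nabla T\cdot\nabla y+\ell_0(z,y),\label{a1}\\
\partial_tz&=\nabla\xi+\rho^{-1}\dv(\VV\nabla z)+\ell_1(z,y),\label{a2}\\
\partial_ty&=\Gamma^{-1}\dv(\lambda\nabla y)+\ell_2(z,y).\label{a3}
\end{align}
Here $\ell_0$ is a multiplication operator and $\ell_1,\ell_2$ are first-order differential operators. Their coefficients are smooth, and none of them involves $\xi$. The field $e_0$ corresponds to $\xi=1$.

\section{\large THE FLUCTUATION-DISSIPATION THEOREM AND THE GENERALISED RELATION}

We can now say what replaces the Einstein-Boltzmann relation.

\medskip\noindent{\bf Result 1.} {\it A stationary distribution whose covariance $k_BC$ is bounded on $H_0$ exists if and only if the steady state is stable. It is then unique and Gaussian, and for $\phi\in H_0$
\begin{equation}
\la\phi,C\phi\ra=2\int_0^\infty Q(\psi_t)\,dt=\|\phi\|^2-2\int_0^\infty B(\psi_t)\,dt.\label{C}
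\end{equation}
The operator $C$ has a bounded inverse on $H_0$. Thus
\begin{equation}
P_S\sim\exp\{\Phi/2k_B\},\qquad \Phi(a)=-\la a,C^{-1}a\ra,\label{geb}
\end{equation}
where $\Phi/\delta^2S$ lies between two positive constants. Along every non-zero solution of $\dot a+Ga=0$ in $H_0$, the function $\Phi$ increases strictly and tends to zero exponentially.}

\medskip
As always for fields, Eq.~(\ref{geb}) denotes the Gaussian measure associated with the quadratic form in the exponent.

The essential step is to show that the noise reaches every density fluctuation, although $Q$ does not contain $r$. We claim that, whether or not the state is stable,
\begin{equation}
C_t\ge c_t\Pi\qquad\text{with $c_t>0$, for every $t>0$.}\label{obs}
\end{equation}
We use a multiplier familiar from the theory of compressible flow. The Bogovskii operator $\mathcal B$ maps functions $f\in L^2$ of mean zero boundedly into $H_0^1$, and $\dv\mathcal Bf=f$. It also satisfies $\|\mathcal B\dv h\|_{L^2}\le c\|h\|_{L^2}$ when $\dv h\in L^2$ and $h$ has zero normal trace \cite{ns}.

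By density we may take $\phi$ in the domain of $G^*$. Let $\xi^\circ$ be $\xi$ minus its spatial mean, so that $\|\psi_t\|^2$ is equivalent to the squared $L^2$ norm of $(\xi^\circ,z,y)$. Set $J=\int z\cdot\mathcal B\xi^\circ$. Then $|J|\le cQ^{1/2}\|\xi^\circ\|_{L^2}$. In $dJ/dt$, the term $\nabla\xi$ of Eq.~(\ref{a2}) contributes $-\|\xi^\circ\|_{L^2}^2$, and the other terms of that equation contribute at most $cQ^{1/2}\|\xi^\circ\|_{L^2}$. In Eq.~(\ref{a1}) write $D\xi=\dv(v\xi^\circ)-\xi^\circ\dv v$. The two bounds on $\mathcal B$ give $\|\mathcal B\partial_t\xi^\circ\|_{L^2}\le c(\|\xi^\circ\|_{L^2}+Q^{1/2})$. Therefore
\[
dJ/dt\le-\tfrac12\|\xi^\circ\|_{L^2}^2+cQ.
\]
Multiply by $\chi^2$, where $\chi(t')=\sin(\pi t'/t)$, and integrate by parts over $[0,t]$. The term $2\chi\dot\chi J$ is absorbed by Young's inequality, and we find
\[
\int_0^t\chi^2\|\psi_{t'}\|^2dt'\le c\int_0^tQ\,dt',
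\]
where $c$ now depends on $t$. Equations (\ref{Bbound}) and (\ref{id}) and Gronwall's inequality give $\|\psi_0\|^2\le c(\|\psi_{t'}\|^2+\int_0^tQ)$ for all $t'\le t$. Averaging this with the weight $\chi^2$ proves Eq.~(\ref{obs}).

Suppose that the state is stable. Then $\psi_t$ decays exponentially, and Eqs.~(\ref{Bbound}) and (\ref{id}) show that $C=\lim_{t\to\infty}C_t$ is bounded and satisfies Eq.~(\ref{C}). The contribution $\la\psi_t,a(0)\ra$ of the initial condition tends to zero, which gives existence and uniqueness. Moreover $C\ge C_1\ge c_1\Pi$, so $C$ is invertible on $H_0$.

Conversely, a stationary covariance obeys
\begin{equation}
C=U_tCU_t^*+C_t.\label{stat}
\end{equation}
If it is bounded, Eq.~(\ref{obs}) gives $c_1\sum_{j\ge0}\|\psi_j\|^2\le2\int_0^\infty Q\,dt\le\la\phi,C\phi\ra$. Hence $\int_0^\infty\|\psi_t\|^2dt<\infty$ for every $\phi$. By Datko's theorem \cite{datko}, a strongly continuous semigroup on a Hilbert space with this property decays exponentially. The state is therefore stable.

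Finally, Eqs.~(\ref{obs}) and (\ref{stat}) give $U_tCU_t^*\le(1-c_t/\|C\|)C$. This is a bound on the norm of $C^{-1/2}U_tC^{1/2}$ on $H_0$, and it says that
\[
|\Phi(U_ta)|\le(1-c_t/\|C\|)\,|\Phi(a)|\qquad(t>0).
\]
This completes the proof of Result 1.

We extend $C$ to $H$ by $Ce_0=0$. Differentiating Eq.~(\ref{stat}) at $t=0$ gives, for smooth $\phi$ of compact support, the fluctuation-dissipation theorem
\begin{equation}
\la G^*\phi,C\phi\ra=Q(\phi),\qquad\text{or equivalently}\qquad\la G^*\phi,(C-1)\phi\ra=-B(\phi).\label{fdt}
\end{equation}
Thus $B$ is the source of all departures from the Einstein-Boltzmann relation, as is the corresponding term for diffusive systems \cite{spohn}. In an isothermal rigid motion $b$, $\tau$, $\tau'$, $\dv v$, $D\rho$ and $u\cdot(u\cdot\nabla)v$ all vanish, so $B=0$. By Eqs.~(\ref{id}) and (\ref{obs}) such a state is stable, and $C=\Pi$ and $\Phi=\delta^2S$. For a uniform fluid at rest this is the result of Ref.~\cite{mvo}.

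All steady states that are close enough in $C^2$ to a uniform state of rest are also stable. For these $|B|\le\epsilon(Q+\|\cdot\|^2)$ with $\epsilon$ small, while the constants above are uniform. Equations (\ref{id}) and (\ref{obs}) then give $\|\psi_1\|^2\le(1-c_1+c\epsilon)\|\psi_0\|^2$. Weak heat conduction and slow plane Couette flow are examples.

\section{\large FLUCTUATIONS AT SHORT WAVELENGTHS}

One might expect Einstein's formula to be recovered at short wavelengths, where the steady state looks uniform. To test this, take a unit vector $n$ and smooth functions $f_0,f,f_4$ of compact support in $\Omega$, and consider
\[
F_\kappa=\int e^{i\kappa n\cdot x}\,(f_0\,\delta\rho+f\cdot\delta v+f_4\,\delta T)\,dx .
\]
We follow a point and a wave vector backwards along the flow, as in short-wave stability theory \cite{lh}:
\begin{equation}
\dot x_t=-v(x_t),\qquad\dot k_t=(\nabla v(x_t))^{\rm T}k_t,\qquad x_0=x,\quad k_0=n.\label{rays}
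\end{equation}
With $n_t=k_t/|k_t|$, define
\begin{equation}
\gamma(x,n)=\frac\rho\nu\,(p_\rho-n\cdot\tau_\rho n),\qquad
W_t(x,n)=\exp\Big\{-2\int_0^t\gamma(x_{t'},n_{t'})\,dt'\Big\}.\label{gamma}
\end{equation}
For uniform shear, $\gamma$ is the direction-dependent relaxation rate of Furukawa and Tanaka \cite{ft}.

\medskip\noindent{\bf Result 2.} {\it In every stable steady state
\begin{equation}
\lim_{\kappa\to\infty}\mathbb E|F_\kappa|^2=k_B\int\Big(\rho\,\sigma(x,n)|f_0|^2+\frac T\rho|f|^2+\frac{T^2}{\rho c_v}|f_4|^2\Big)dx,\label{short}
\end{equation}
where
\begin{equation}
\sigma(x,n)=2\int_0^\infty\frac{\rho T}{\nu}(x_t)\,W_t(x,n)\,dt.\label{sigma}
\end{equation}
The Einstein-Boltzmann relation gives Eq.~(\ref{short}) with $T/p_\rho$ in place of $\sigma$. The two agree for all $x$ and $n$ if and only if
\begin{equation}
\Delta(x,n)\equiv\frac{2\rho}\nu\,n\cdot\tau_\rho n-v\cdot\nabla\ln\frac T{p_\rho}=0\qquad\text{for all $x$ and $n$.}\label{Delta}
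\end{equation}}

To prove this we extend all forms to complex fields as Hermitian forms. Then $\mathbb E|F_\kappa|^2=2k_B\int_0^\infty Q(\phi_t)\,dt$, where $\phi$ has $(\xi,z,y)=(f_0,f/\rho,f_4/\Gamma)e^{i\kappa n\cdot x}$. By stability, times greater than $t_1$ contribute at most $ce^{-2\alpha t_1}$, uniformly in $\kappa$. On $[0,t_1]$ we approximate $\phi_t$ by the sum of a slow part and a fast part.

The slow part is
\[
\xi=Ae^{i\kappa\Theta},\qquad z=\frac{i\rho A\nabla\Theta}{\kappa\nu|\nabla\Theta|^2}\,e^{i\kappa\Theta},\qquad y=0,
\]
where, with $m=\nabla\Theta/|\nabla\Theta|$,
\[
\partial_t\Theta=D\Theta,\quad\Theta(0)=n\cdot x,\qquad\partial_tA=DA-\gamma(x,m)A,\quad A(0)=f_0 .
\]
The characteristics are given by Eq.~(\ref{rays}), with $k_t=\nabla\Theta(t,x_t)\ne0$. The support of $A$ stays compact in $\Omega$ up to time $t_1$. The terms of order $\kappa$ in Eq.~(\ref{a2}) cancel by the choice of $z$. Since
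\[
\nabla z=-(\rho A/\nu)\,m\otimes m\,e^{i\kappa\Theta}+O(\kappa^{-1}),
\]
Eq.~(\ref{a1}) holds up to $O(\kappa^{-1})$. The residuals in Eqs.~(\ref{a2}) and (\ref{a3}) are $e^{i\kappa\Theta}$ times compactly supported amplitudes that are bounded together with their derivatives. One integration by parts shows that they are $O(\kappa^{-1})$ in $H^{-1}$. The total residual is thus $O(\kappa^{-1})$ in $L^2_tV'$. For this part
\[
Q\to\int\frac{T\rho^2}\nu|A|^2dx=\int\rho(x)|f_0(x)|^2\,\frac{\rho T}\nu(x_t)\,W_t(x,n)\,dx,
\]
because the flow preserves $\rho\,dx$.

The fast part has $\xi=0$ and $(z,y)=e^{-\kappa^2tM}(f/\rho,f_4/\Gamma)e^{i\kappa n\cdot x}$, where
\[
M(x)=\operatorname{diag}\big([\mu I+(\nu-\mu)n\otimes n]/\rho,\ \lambda/\Gamma\big).
\]
Its residual is $O(\kappa e^{-c\kappa^2t})$ in $H$, and hence $O(\kappa^{-1})$ in $L^1_tH$. For this part $2Q=-\frac d{dt}\|\cdot\|^2+O(\kappa e^{-c\kappa^2t})$. So $2\int Q\,dt$ tends to its initial squared norm, which gives the last two terms in Eq.~(\ref{short}). The cross term in $Q$ between the two parts is $O(\kappa e^{-c\kappa^2t})$ and does not contribute. The initial error is $O(\kappa^{-1})$, so Eq.~(\ref{energy}) justifies the approximation.

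It remains to let $t_1\to\infty$. Take $f=0$ and $f_4=0$, and let $\kappa\to\infty$ in $\|\psi_t\|\le ce^{-\alpha t}\|\phi\|$. Since $\la e_0,\phi_t\ra\to0$, we obtain $\int\rho|f_0|^2W_t\le ce^{-2\alpha t}\int\rho|f_0|^2$ for every $f_0$. Hence $W_t\le ce^{-2\alpha t}$. The integral (\ref{sigma}) therefore converges uniformly, and Eq.~(\ref{short}) follows.

Next, integrating the time derivative of $(T/p_\rho)(x_t)W_t$ from $0$ to $\infty$ gives
\begin{equation}
\sigma(x,n)-\frac T{p_\rho}(x)=\int_0^\infty\frac T{p_\rho}(x_t)\,\Delta(x_t,n_t)\,W_t\,dt.\label{diff}
\end{equation}
If $\Delta\equiv0$, the left-hand side vanishes. Conversely, if the left-hand side vanishes identically, differentiating along Eq.~(\ref{rays}) gives $\Delta\equiv0$. This proves Result 2.

The velocity term of Ref.~\cite{mvo} is thus correct at short wavelengths in every stable state. The density behaves differently because its relaxation rate $\gamma$ stays finite as $\kappa\to\infty$, so that it retains a memory of conditions upstream. If the viscosities do not depend on the density, then $\sigma=\int_0^\infty(T/p_\rho)(x_t)(-\dot W_t)\,dt$ is a weighted mean of Einstein's value along the past streamline. It equals the local value everywhere exactly when $T/p_\rho$ is constant on streamlines. This holds for every flow of an ideal gas, $p=R\rho T$. If instead $\mu_\rho\ne0$ at a point where the fluid is sheared, then $\Delta$ depends on $n$ there and Eq.~(\ref{Delta}) fails, however slow the flow. So local equilibrium for the random fluxes does not imply local equilibrium for the fields.

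\section{\large THE RANGE OF VALIDITY OF THE EINSTEIN-BOLTZMANN RELATION}

Let $P_E$ be the distribution $\exp\{\delta^2S/2k_B\}$ at fixed mass, whose covariance is $k_B\Pi$. Even when Eq.~(\ref{Delta}) holds, we may ask whether $P_S$ is $P_E$ multiplied by a correction factor. The opposite possibility is that the two are \emph{mutually singular}: some set of configurations has probability one under $P_S$ and zero under $P_E$.

\medskip\noindent{\bf Result 3.} {\it Let the steady state be stable.

(a) Let $O$ be a ball with closure in $\Omega$. The restrictions of $P_S$ and $P_E$ to $O$ are mutually singular unless
\begin{equation}
(5\mu-3\zeta)\nabla T=0,\quad\lambda_\rho\nabla T=0,\quad\tau_\rho=0,\quad\tau_T=0\qquad\text{throughout $O$.}\label{nec}
\end{equation}

(b) Suppose that at each point $3\zeta\ne5\mu$ or $\lambda_\rho\ne0$. Then either the state is an isothermal rigid motion and $P_S=P_E$, or $P_S$ and $P_E$ are mutually singular.

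(c) The supposition in (b) cannot be dropped. For an ideal gas at rest with $3\zeta\equiv5\mu$ and $\lambda_\rho\equiv0$, the distribution $P_S$ has a positive density with respect to $P_E$, even if it conducts heat.}

\medskip
We use the Feldman-H\'ajek theorem \cite{bog}. It states that two centred Gaussian measures are either equivalent or mutually singular. They are equivalent exactly when their covariance forms define equivalent norms and the difference of the forms is Hilbert-Schmidt with respect to these norms.

Suppose that the restrictions to $O$ are equivalent. Since $\Pi\le1$ and $1-\Pi$ has rank one, the compression $K$ of $C-1$ to fields supported in $O$ is Hilbert-Schmidt. Enclose $O$ in a cube, and let $k$ run over the wave vectors of its Fourier series. Put $\phi_k=he^{ik\cdot x}$, where $h=(r,u,\theta)$ is complex, smooth and compactly supported in $O$. Then
\[
G^*\phi_k=\sum_{|j|\le2}k^jh_j\,e^{ik\cdot x},
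\]
where $j$ is a multi-index and the $h_j$ are smooth and supported in $O$. The map $(\alpha_k)\mapsto h_j\sum_k\alpha_ke^{ik\cdot x}$ is bounded from $\ell^2$ to $H$, and likewise with $h$ in place of $h_j$. So the matrix $\la h_je^{ik\cdot x},Khe^{ik'\cdot x}\ra$ is Hilbert-Schmidt, and its diagonal is square summable. By Eq.~(\ref{fdt}), $B(\phi_k)=-\operatorname{Re}\la G^*\phi_k,K\phi_k\ra$. It follows that
\begin{equation}
\sum_k\frac{B(\phi_k)^2}{(1+|k|^2)^2}<\infty.\label{sum}
\end{equation}
On the other hand, Eq.~(\ref{B}) gives $B(\phi_k)=\beta\cdot k+\beta_0$, with
\[
\beta\cdot k=-\operatorname{Im}\int T^{-1}\Big\{[\VV(\bar u\otimes b)+\overline{\tau'}]:(u\otimes k)+(2\lambda\bar\theta+\overline{\lambda'})\,\theta\,\nabla T\cdot k\Big\}dx .
\]
Since $\sum|k|^{-2}$ diverges in three dimensions, Eq.~(\ref{sum}) forces $\beta=0$. Let $\chi$ be a real test function on $O$, and let $e_1,e_2$ be real constant vectors. Four choices of $h$ give
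\[
\begin{array}{l|l}
h&-\beta\cdot k\\\hline
\chi\,(0,\,e_1+ie_2,\,0)&\int\chi^2T^{-1}(\frac53\mu-\zeta)\,(e_1\times e_2)\cdot(k\times b)\\[2pt]
\chi\,(1,\,0,\,i)&\int\chi^2T^{-1}\rho\lambda_\rho\nabla T\cdot k\\[2pt]
\chi\,(1,\,ie_1,\,0)&\int\chi^2T^{-1}\rho\,e_1\cdot\tau_\rho k\\[2pt]
\chi\,(0,\,ie_1,\,1)&\int\chi^2\,e_1\cdot\tau_Tk
\end{array}
\]
As $\chi$, $e_1$, $e_2$ and $k$ are arbitrary, Eq.~(\ref{nec}) follows. This proves (a). Under the supposition of (b), any ball on which $\nabla T\not\equiv0$ violates Eq.~(\ref{nec}). If there is no such ball, the state is isothermal and hence rigid, and $C=\Pi$. This proves (b).

In case (c) we have $v=0$, $w=p_T$ and $\lambda_\rho=0$, so $r$ disappears from Eq.~(\ref{B}). When $3\zeta=5\mu$,
\[
\VV(u\otimes b):\nabla u=\mu\big[\tfrac12b\cdot\nabla|u|^2+b_i\partial_j(u_iu_j)\big],
\]
and also $\theta\nabla\theta=\frac12\nabla\theta^2$. Integration by parts therefore removes all derivatives of $u$ and $\theta$ from $B$. With $\omega=(z,y)$ and $|\omega|^2=(\omega,\omega)=\int(\rho|z|^2+\Gamma|y|^2)$, we obtain $|B|\le c|\omega|^2$.

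Equations (\ref{a2}) and (\ref{a3}) have the form $\dot\omega=-\Lambda\omega+\mathcal R\psi_t$. Here $\Lambda$ is the second-order part, which is positive and self-adjoint for $(\cdot,\cdot)$ with Dirichlet conditions, and $\mathcal R$ is bounded from $H$ to $H^{-1}$. Hence $\frac d{dt}(\omega,\Lambda^{-1}\omega)\le-|\omega|^2+|\Lambda^{-1}\mathcal R\psi_t|^2$. By Eq.~(\ref{C}),
\[
|\la\phi,(C-\Pi)\phi\ra|\le c\,|\Lambda^{-1/2}\omega(0)|^2+c\int_0^\infty|\Lambda^{-1}\mathcal R\psi_t|^2dt\equiv\la\phi,N\phi\ra .
\]
Both $\Lambda^{-1/2}$ and $\Lambda^{-1}\mathcal R$ map $L^2$ boundedly into $H^1_0$, so their $j$th singular values as maps into $L^2$ are $O(j^{-1/3})$. The associated quadratic forms have eigenvalues $O(j^{-2/3})$ and are Hilbert-Schmidt. By stability the time integral converges in Hilbert-Schmidt norm, so $N$ is Hilbert-Schmidt. Since $-N\le C-\Pi\le N$, we have $C-\Pi=N^{1/2}ZN^{1/2}$ with $\|Z\|\le1$, and this too is Hilbert-Schmidt. The two norms are equivalent by Result 1, and (c) follows.

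The first line of the table pairs the longitudinal and transverse parts of the velocity. This mechanism needs no mean flow, and it is absent if the fluid is assumed to be incompressible.

\section{\large DENSITY FLUCTUATIONS AND THE LIAPUNOV FUNCTION}

We now return to $\delta^2S$ itself. For the averaged variables, which obey $\dot a+Ga=0$,
\begin{equation}
\frac d{dt}\,\delta^2S=2(Q+B)(a).\label{dS}
\end{equation}
Since $B$ is small near equilibrium, it is tempting to conclude that the right-hand side remains non-negative there. However, $Q$ vanishes on pure density fluctuations, so it cannot dominate the terms of $B$ that contain $r$.

\medskip\noindent{\bf Result 4.} {\it The function $\delta^2S$ is non-decreasing along every solution in $H_0$ if and only if $Q+B\ge0$ on fields with $r=0$ and the steady state satisfies
\begin{gather}
\tau_\rho=0,\qquad\lambda_\rho\nabla T=0,\qquad v\cdot\nabla(T/p_\rho)=0,\nonumber\\
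\dv\tau=(p_T-\rho p_\rho/T)\nabla T,\qquad\rho c_v\,v\cdot\nabla\ln T=v\cdot\nabla p_T.\label{lia}
\end{gather}
For states close enough in $C^2$ to a uniform state of rest the inequality is automatic, so that Eqs.~(\ref{lia}) alone are necessary and sufficient.}

\medskip
Smooth fields of compact support lie in the domain of $G$, and those of zero mass are dense in $V\cap H_0$. So, by Eq.~(\ref{dS}), monotonicity is equivalent to $Q+B\ge0$ on $V\cap H_0$. Separating the powers of $r$ in Eq.~(\ref{B}) gives
\[
(Q+B)(a)=\tfrac12\int wr^2D\ln(T/p_\rho)+\int r\,L(u,\theta)+(Q+B)(0,u,\theta),
\]
where
\[
L=\rho\tau_\rho:X+\rho\lambda_\rho\nabla T\cdot Y+u\cdot[(w-p_T)b+T^{-1}\dv\tau]+\theta\,[\Gamma D\ln T-Dp_T].
\]
In the last bracket we have used the Maxwell relation and $\rho\dv v=-D\rho$. Equations (\ref{lia}) say that the first two integrals vanish identically, which proves sufficiency.

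For necessity, first take $u=0$ and $\theta=0$, with $r$ of zero mass and supported in a small ball. This gives $D\ln(T/p_\rho)\ge0$ everywhere. But $\int\rho\,D\ln(T/p_\rho)=0$, so $D(T/p_\rho)=0$. The form $Q+B$ is now affine in $r$, and can be non-negative only if $\int rL=0$ whenever $\int\rho r=0$. Thus $L(u,\theta)$ is a constant multiple of $\rho$. If $(u,\theta)$ is supported in a small ball, the constant must be zero. All the coefficients of the differential operator $L$ therefore vanish, which gives the other four equations in (\ref{lia}). Finally, near equilibrium $|B(0,u,\theta)|\le c\epsilon Q$ by Poincar\'e's inequality, which proves the last assertion.

Two cases show how restrictive these conditions are. If $\lambda_\rho$ does not vanish, they require $\nabla T=0$. For such a fluid, $\delta^2S$ is a Liapunov function if and only if the steady state is an isothermal rigid motion.

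For an ideal gas whose transport coefficients depend only on $T$, Eqs.~(\ref{lia}) reduce to $\dv\tau=0$ and $v\cdot\nabla s=0$. These hold for pure heat conduction and for plane Couette flow, so $\delta^2S$ is a Liapunov function for both when the driving is weak. But if the walls are at rest, $\dv\tau=0$ implies $\int\tau:\nabla v=0$ and hence $v=0$. So $\delta^2S$ is not a Liapunov function for any convecting state of such a gas between fixed walls, however slow the convection. In all these cases the function $\Phi$ of Eq.~(\ref{geb}) is a strict Liapunov function whenever the state is stable.

\section{\large CONCLUSIONS}

Including velocity variations in $\delta^2S$ makes the Einstein-Boltzmann relation exact at equilibrium, as explained in Ref.~\cite{mvo}, and more generally for isothermal rigid motions. If $3\zeta\ne5\mu$ or $\lambda_\rho\ne0$, these are the only steady states for which it holds, even up to a correction factor. In all other stable states $\delta^2S$ has to be replaced by $\Phi$. This function is comparable with $\delta^2S$, gives the stationary distribution and is a strict Liapunov function. The corresponding short-wavelength fluctuations are given by Eqs.~(\ref{short}) and (\ref{sigma}), and the states in which $\delta^2S$ keeps its Liapunov property are given by Result 4.

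These are statements about the linearised hydrodynamic equations. In a real fluid, the limit (\ref{short}) for the density requires wavelengths above the molecular scale but below $\nu/(\rho\sqrt{p_\rho})$, and such a range exists only in rather viscous liquids. Likewise, mutual singularity refers to observations of unlimited resolution. Results 1 and 4 do not involve a short-wavelength limit. We have not classified all the steady states of the exceptional fluids with $3\zeta=5\mu$ and $\lambda_\rho=0$, nor have we considered extended irreversible thermodynamics.

\end{document}
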